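# INTENSITY CORRELATIONS IN A DISORDERED WIRE: ARBITRARY SPIN-ORBIT SCATTERING AND EXACTLY SOLVABLE SYMMETRY CROSSOVERS

Claude

*Autonomous unpublished manuscript*

**Abstract**

We calculate the correlation functions of the transmission and reflection coefficients of an $N$-channel disordered wire in which spin-rotation and time-reversal symmetry are broken to an arbitrary degree. For large $N$ we obtain them, with controlled errors, at any fixed ratio of length to mean free path. The known spin-orbit suppression factor 4 splits into several distinct crossover functions. For wires much longer than the localization length we find the exact distribution of the reflection matrix, for every $N$, along a path leading from the orthogonal through the symplectic to the unitary ensemble. In three crossovers this gives the reflection correlations in closed form, including terms invisible at every order of the $1/N$ expansion.

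## I. Introduction

The speckle pattern of a wave that has crossed a disordered medium contains correlations of three ranges [1-3]. The first gives large local fluctuations, the second controls the total transmission of one incident mode, and the third produces universal conductance fluctuations. The reflected and transmitted patterns are also correlated with each other, an effect that has been measured with light [4].

For electrons these correlations are sensitive to spin. Macêdo [5] obtained the transmission, reflection and mixed correlation functions of a metallic wire with strong spin-orbit scattering, and found a suppression by a factor 4. That work, like the studies of finite-length corrections [6], assumes that each symmetry is either intact or completely broken.

Two kinds of theory go further. Diagrammatic theory allows partial symmetry breaking [3,7], but it is perturbative and does not reach the localized regime. Nonperturbative theory gives the conductance [8], the unitary-class intensity distribution [9] and, very recently, the stationary admittance distribution [10] of a wire, but these results concern the pure ensembles. Exact crossover results exist for chaotic cavities [11]. In localized wires the crossover has been studied through asymptotics and spectral determinants [12], and numerically [13]. We know of no exact solution for the scattering statistics of a multichannel wire between two Wigner-Dyson ensembles.

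This paper gives such a solution for reflection. It also extends the three correlation functions of Ref. 5 to arbitrary symmetry breaking. In Sec. II we define a random scattering model with adjustable spin-orbit and magnetic scattering. In Sec. III we derive its correlation functions for large $N$, Eqs. (3.11)-(3.13), and examine the metallic regime. In Sec. IV we treat long wires at any $N$ and obtain the distribution (4.5) and the closed expressions (4.11)-(4.13). Sec. V contains a summary.

## II. The Scattering Model

The wire has $N$ orbital modes, and $s$ is its length in units of the mean free path. The reflection and transmission matrices $r$ and $t$ are $2N\times2N$, with $2\times2$ spin blocks $r_{ab}$ and $t_{ab}$. Writing ${\rm tr}_s$ for the trace over spin, we set $R_{ab}={\rm tr}_s\,r_{ab}r_{ab}^\dagger$ and $T_{ab}={\rm tr}_s\,t_{ab}t_{ab}^\dagger$, with sums $R$ and $T=2N-R$. These coefficients count both spin states and are twice those of Ref. 5. We want

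$$C_{ab,a'b'}={\rm Cov}(T_{ab},T_{a'b'}),\quad D_{ab,a'b'}={\rm Cov}(R_{ab},R_{a'b'}),\quad E_{ab,a'b'}={\rm Cov}(R_{ab},T_{a'b'}).\tag{2.1}$$

Adding a thin slice with backscattering matrix $dB$ at the entrance gives the Stratonovich equations

$$dr=dB-r\,dB^\dagger r,\qquad dt=-t\,dB^\dagger r,\qquad r(0)=0,\quad t(0)=1.\tag{2.2}$$

We expand $B=\sum_{\mu=0}^3\sigma_\mu\otimes(B_\mu^++B_\mu^-)$ in Pauli matrices, with $\sigma_0=1$. The $B_\mu^\pm$ are independent, circularly symmetric complex Brownian matrices:

$$\langle dB^\pm_{\mu,ab}\,dB^{\pm*}_{\mu,cd}\rangle=\frac{p_\mu^\pm}{N}(\delta_{ac}\delta_{bd}\pm\delta_{ad}\delta_{bc})\,ds,\qquad\sum p_\mu^\pm=1.\tag{2.3}$$

The nonnegative weights are arbitrary. They describe potential scattering ($p_0^+$), spin-orbit scattering about the axis $j=1,2,3$ ($p_j^-$), orbital magnetic scattering ($p_0^-$) and static magnetic impurities ($p_j^+$). To make the exit isotropic we multiply $t$ on the left by an independent Haar-distributed orbital unitary matrix.

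The symmetries are described by the eight maps

$$g_\mu(X)=\sigma_\mu X\sigma_\mu,\qquad\bar g_\mu(X)=\sigma_\mu\sigma_2X^T\sigma_2\sigma_\mu.\tag{2.4}$$

They are commuting isometric involutions and form a group $\mathcal G$. The sets $\mathcal D=\{g_\mu\}$ and $\mathcal C=\{\bar g_\mu\}$ label the four diffusons and the four cooperons. Every $g$ commutes with $\dagger$ and obeys $g(XYX)=g(X)g(Y)g(X)$. Hence $r_g=g(r)$ solves (2.2) with the noise $B_g=g(B)$.

Each of the eight components of $B$ has a parity $\chi_\mu^\pm(g)=\pm1$ under $g$. Define

$$\kappa_g=\sum p_\mu^\pm\chi_\mu^\pm(g),\tag{2.5}$$

which is the correlation coefficient of $B$ and $B_g$. By orthogonality of characters, (2.3) is equivalent to

$${\rm tr}(X^\dagger dB)\,{\rm tr}(dB^\dagger Y)=\sum_g\kappa_g\,\phi(X^\dagger g(Y))\,ds,\qquad\phi\equiv{\rm tr}/2N.\tag{2.6}$$

It follows that

$$dB_g\,X\,dB_h^\dagger=\sum_\mu\Big[\kappa_{ghg_\mu}\,\sigma_\mu\,\phi(\sigma_\mu X)\pm\frac{\kappa_{gh\bar g_\mu}}{2N}\,\bar g_\mu(X)\Big]ds,\tag{2.7}$$

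where the minus sign holds for $\mu=0$ only. The same rule applies to $dB_g^\dagger X\,dB_h$.

The law of $B$ is invariant under $B\to g(B)$, $B\to\pm B^\dagger$ and $B\to u^TBu$ with $u\in U(N)$. The law of $r$ has the same invariances, and the two ends of the wire are statistically equivalent.

Suppose $\kappa_g=1$ on a subgroup and $\kappa_g=0$ elsewhere. For the subgroups $\mathcal G$, $\mathcal D$ and $\{g_0,\bar g_0\}$ we recover the orthogonal, unitary and symplectic models of Refs. 5 and 14, up to a rescaling of $s$ by $1+O(1/N)$.

## III. The Correlation Functions

We first average over $r\to u^Tru$. The standard formula for unitary integrals [15] gives the exact expression

$$\langle R_{ab}R_{a'b'}\rangle=\sum_{\omega,\pi\in S_4}\delta_\omega\,{\rm Wg}(\omega\pi^{-1})\,\langle W_\pi\rangle,\qquad W_\pi=\sum_{i_1\dots i_4}{\rm tr}_s(r_{i_1i_2}r^\dagger_{i_{\pi1}i_{\pi2}})\,{\rm tr}_s(r_{i_3i_4}r^\dagger_{i_{\pi3}i_{\pi4}}).\tag{3.1}$$

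Here $\delta_\omega=1$ if $\omega$ leaves the list $(a,b,a',b')$ unchanged, and $\delta_\omega=0$ otherwise. The analogous formulas for $C$ and $E$ involve $S_2\times S_2$ and $S_3$.

On $S_p$ the Weingarten function is $O(N^{-p-k})$ for a permutation requiring $k$ transpositions. For the identity, one transposition and two disjoint transpositions it equals, respectively,

$$N^{-p}\Big[1+\tbinom p2N^{-2}+O(N^{-4})\Big],\qquad-N^{-p-1}[1+O(N^{-2})],\qquad N^{-p-2}[1+O(N^{-2})].\tag{3.2}$$

The remaining averages involve traces of words in $r_g$, $t$, their adjoints and the $\sigma_\mu$. Let $\mathbf f$ be the finite list of normalized traces $\phi$ of words containing at most $\ell$ factors of type $r$ or $t$. Its entries are bounded by 1.

By (2.7), an Itô contraction splits such a trace into two traces of the same list, plus a term $O(1/N)$. Thus
$$d\mathbf f=[Q(\mathbf f)+O(1/N)]\,ds+d\mathbf m,$$
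where $Q$ is a quadratic polynomial independent of $N$. By (2.6) the martingale $\mathbf m$ has quadratic variation $O(N^{-2})ds$. The Burkholder and Gronwall inequalities then give

$$\langle|\mathbf f-\mathbf f^\infty|^k\rangle=O(N^{-k}),\qquad d\mathbf f^\infty/ds=Q(\mathbf f^\infty),\tag{3.3}$$

for every $k$, uniformly in the weights and for bounded $s$. This argument is familiar from Brownian motion on large matrix groups [16].

Conjugating $B$ by a Pauli matrix that anticommutes with $\sigma_j$ shows that $\phi(\sigma_jX)$ has zero limit for any word $X$ in the $r_g$, the $g_\mu(t)$ and their adjoints. In the limiting equations, (2.7) therefore reduces to $dB_gX\,dB_h^\dagger=\kappa_{gh}\phi(X)ds$.

Put $y=1-r^\dagger r$, $y'=1-rr^\dagger$, $x=ry$ and $\tau=\lim\phi(y)$. With the reduced rule, the Itô differentials are

$$\begin{aligned}dr&=dB-r\,dB^\dagger r-r\,ds,\qquad dt=-t\,dB^\dagger r-\tfrac12t\,ds,\\dy&=-y\,dB^\dagger r-r^\dagger dB\,y+[\tau-(1+\tau)y]\,ds,\\dx&=y'\,dB\,y-r\,dB^\dagger x-x\,dB^\dagger r-(1+2\tau)x\,ds.\end{aligned}\tag{3.4}$$

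In particular $\dot\tau=-\tau^2$, so $\tau=1/(1+s)$.

Let $y_g$ and $x_g$ be built from $r_g$. Denote by $\rho_g,Y_g,Z_g,U_g$ the limits of $\phi(rr_g^\dagger)$, $\phi(yy_g)$, $\phi(xr_g^\dagger)$, $\phi(xx_g^\dagger)$. For $g\in\mathcal D$, denote by $\tau_g$ the limit of $\phi(t\,g(t)^\dagger)$. By the symmetries of Sec. II, $\phi(y'y_g')\to Y_g$ and $\phi(rx_g^\dagger)\to Z_g$. Omitting the index $g$ except on $\tau_g$, we get from (3.4)

$$\begin{aligned}\dot\rho&=\kappa(1+\rho^2)-2\rho,&\dot\tau_g&=-(1-\kappa\rho)\tau_g,\\\dot Y&=2\tau^2-2(1+\tau-\kappa\rho)Y,&\dot Z&=\kappa\tau^2-2(1+\tau-\kappa\rho)Z,\\\dot U&=\kappa(Y^2+2Z^2)-2(1+2\tau-\kappa\rho)U.\end{aligned}\tag{3.5}$$

Initially $\tau_g=Y=1$ and $\rho=Z=U=0$. Introduce

$$\nu=\sqrt{1-\kappa^2},\qquad h=\cosh\nu s+\frac{\sinh\nu s}{\nu},\qquad I=\int_0^sh^2\,ds'=\frac{h\dot h-1-\kappa^2s}{2\nu^2}.\tag{3.6}$$

The first equation gives $1-\kappa\rho=\dot h/h$, which supplies the integrating factors for the others:

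$$\rho=\frac{\kappa\sinh\nu s}{\nu h},\quad\tau_g=\frac1h,\quad Y=\tau^2\frac{1+2I}{h^2},\quad Z=\frac{\kappa\tau^2I}{h^2},\quad U=\frac{\kappa\tau^4}{h^2}\int_0^s\frac{(1+2I)^2+2\kappa^2I^2}{h^2}\,ds'.\tag{3.7}$$

We also need $V=\lim{\rm Var}\,T$. Exactly,
$$dT=-2\,{\rm Re\,tr}(dB^\dagger x)-{\rm tr}(y\,dB^\dagger y'dB).$$
By (2.7) the drift consists of $-T^2/2N$, terms proportional to ${\rm tr}(\sigma_jy)\,{\rm tr}(\sigma_jy')/N$, and normalized traces. By (3.3) its fluctuating part is $-2\tau(T-\langle T\rangle)+O(1/N)$. Using (2.6) for the noise, we obtain $\dot V=-4\tau V+2\sum_g\kappa_gU_g$. Hence

$$V=\sum_{g\in\mathcal G}F_g,\qquad F_g=2\kappa_g\tau^4\int_0^s(1+s')^4\,U_g\,ds'.\tag{3.8}$$

For $\kappa_g=1$ this gives $F_g=\frac1{15}[1-(1+6s)/(1+s)^6]$, as in Ref. 6.

The results can be written in terms of $V$ and the sums

$$\Theta=\sum_{\mathcal D}\tau_g^2,\quad A=\sum_{\mathcal D}\rho_g^2,\quad\bar A=\sum_{\mathcal C}\rho_g^2,\quad P=\sum_{\mathcal D}(Y_g-\tau^2),\quad\bar P=\sum_{\mathcal C}(Y_g-\tau^2).\tag{3.9}$$

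To evaluate the $W_\pi$ we use $1\otimes{\rm tr}_sX=\frac12\sum_\mu g_\mu(X)$. The orbital transpose of $r$ is then $\tilde r=\frac12\sum_{\mathcal C}r_g-r_{\bar g_0}$. Write $\rho_\mu=\rho_{g_\mu}$ and $\tilde\rho_\mu=\frac12\sum_{\mathcal C}\rho_g-\rho_{\bar g_\mu}$, so that $\sum_\mu\tilde\rho_\mu^2=\bar A$. We have $W_e=R^2$ and, to leading order,

$$\begin{aligned}W_{(13)(24)}&=\tfrac14\sum_{\mu\lambda}|{\rm tr}\,\sigma_\mu r\sigma_\lambda r^\dagger|^2\simeq N^2A,\\W_{(14)(23)}&=\tfrac14\sum_{\mu\lambda}|{\rm tr}\,\sigma_\mu\tilde r\sigma_\lambda r^\dagger|^2\simeq N^2\bar A,\\W_{(13)}\simeq W_{(24)}&={\rm tr}({\rm tr}_s\,r^\dagger r)^2\simeq N[4(1-\tau)^2+P],\\W_{(14)}=W_{(23)}&={\rm tr}[({\rm tr}_s\,rr^\dagger)^T\,{\rm tr}_s\,r^\dagger r]\simeq N[4(1-\tau)^2+\bar P].\end{aligned}\tag{3.10}$$

The eight permutations that preserve the pairing $\{12\}\{34\}$ give two orbital traces and are $O(N^2)$. The other sixteen give one trace and are $O(N)$. For $a\ne b$ and $a'\ne b'$, the terms $(12)$, $(34)$ and $(12)(34)$ cancel against the product of the means to the required order. The remaining unlisted terms are negligible by (3.2).

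For $C$ the four contractions are $T^2$, $N^2\Theta$, and $N(4\tau^2+P)$ once for each end. For $E$ the exit average gives a factor $1/N$, and the relevant contractions are $RT$, $N[4\tau(1-\tau)-P]$ and $N[4\tau(1-\tau)-\bar P]$. Inserting (3.2), we find

$$C_{ab,a'b'}=\frac{\Theta}{N^2}\delta_{aa'}\delta_{bb'}+\frac{P-\Theta}{N^3}(\delta_{aa'}+\delta_{bb'})+\frac{V-2P+\Theta}{N^4},\tag{3.11}$$

$$\begin{aligned}D_{ab,a'b'}={}&\frac{A\,\delta_{aa'}\delta_{bb'}+\bar A\,\delta_{ab'}\delta_{ba'}}{N^2}+\frac{(P-A)(\delta_{aa'}+\delta_{bb'})+(\bar P-\bar A)(\delta_{ab'}+\delta_{ba'})}{N^3}\\&+\frac{V-2P-2\bar P+A+\bar A}{N^4},\end{aligned}\tag{3.12}$$

$$E_{ab,a'b'}=-\frac{P\,\delta_{bb'}+\bar P\,\delta_{ab'}}{N^3}-\frac{V-P-\bar P}{N^4}.\tag{3.13}$$

These formulas hold for all weights and every fixed $s$. The error in each coefficient is smaller by one further power of $N$. Their sums over channels give $V$, $V$ and $-V$, as flux conservation requires.

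The reflection coefficients in (3.12) and (3.13) are off-diagonal. The means are $\langle R_{ab}\rangle\simeq2(1-\tau)/N$ and $\langle T_{ab}\rangle\simeq2\tau/N$. For backscattering all eight two-trace terms contribute, and

$$\langle R_{aa}\rangle\simeq\frac2N(\rho_0+\tilde\rho_0),\qquad{\rm Var}\,R_{aa}\simeq\frac1{N^2}\sum_\mu(\rho_\mu+\tilde\rho_\mu)^2.\tag{3.14}$$

We now pass to the metallic regime by letting $s\to\infty$ at fixed $m_g=\nu_gs$. Then $h\simeq s\sinh m/m$ and $I\simeq s^3(\sinh2m-2m)/4m^3$. The quantities $\tau_g^2/\tau^2$, $Y_g/\tau$ and $F_g$ tend to

$$f_1=\frac{m^2}{\sinh^2m},\qquad f_2=\frac{\sinh2m-2m}{2m\sinh^2m},\qquad f_3=\frac{3}{2m^4}\Big(m\coth m+\frac{m^2}{\sinh^2m}-2\Big).\tag{3.15}$$

For the last limit, (3.8) becomes
$$\frac3{4m^4}\int_0^m\frac{du}{\sinh^2u}\int_0^u\frac{(\sinh2v-2v)^2}{\sinh^2v}\,dv,$$
and the inner integral equals $2u+\sinh2u-4u^2\coth u$. The functions (3.15) are those known from the diagrammatic theory of damped diffusion modes [3,7], which is a check on (3.7) and (3.8). Equation (3.11) becomes

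$$\frac{C_{ab,a'b'}}{\langle T_{ab}\rangle^2}=\frac{\delta_{aa'}\delta_{bb'}}4\sum_{\mathcal D}f_1(m_g)+\frac{\delta_{aa'}+\delta_{bb'}}{2\langle T\rangle}\sum_{\mathcal D}f_2(m_g)+\frac1{\langle T\rangle^2}\sum_{\mathcal G}f_3(m_g).\tag{3.16}$$

An unbroken symmetry contributes $(f_1,f_2,f_3)=(1,\frac23,\frac1{15})$ and $\rho=1$, while a fully broken one contributes nothing. With these values (3.11)-(3.13) reproduce the coefficients of Eqs. (3.13)-(3.15) of Ref. 5, including $2/15\beta$ and $32/15\beta$.

Consider isotropic spin-orbit scattering of total weight $p$, with no magnetic scattering. Two modes have $\kappa=1$ and six have $\kappa=1-4p/3$. Relative to $p=0$, the three terms of (3.16) are multiplied by

$$\frac{1+3f_1}4,\qquad\frac{2+9f_2}8,\qquad\frac{1+45f_3}4.\tag{3.17}$$

These approach $1/4$ at different rates: exponentially, as $1/m$, and as $1/m^3$.

The local fluctuations of $R_{ab}$ are instead multiplied by $(1+3\rho^2)/4$, with $\rho=\kappa/(1+\nu)$. This factor stays close to 1 when $p\ll1$, however large $m$ is. In reflection, the factor 4 therefore requires spin relaxation within about one mean free path.

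## IV. The Localized Regime

We now keep $N$ arbitrary and let $s\to\infty$. Choose a subgroup $H\subset\mathcal G$ and an element $\gamma\notin H$, and take

$$\kappa_g=1\ \text{on }H,\qquad\kappa_g=\kappa=\frac{2q}{1+q^2}\ \text{on }\gamma H,\qquad\kappa_g=0\ \text{otherwise},\tag{4.1}$$

with $|q|<1$. The symmetry $\gamma$ is intact as $q\to1$ and fully broken at $q=0$. Let $\mathcal V$ be the space of matrices fixed by $H$, and $d$ its complex dimension. Both $B$ and $r$ lie in $\mathcal V$, where the covariance of $B$ is proportional to $1+\kappa\gamma$. The main examples are:

| | Perturbation | $H$ | $\gamma$ | $d$ |
|---|---|---|---|---|
| (a) | time-reversal breaking, no spin-orbit scattering | $\mathcal D$ | $\bar g_0$ | $N^2$ |
| (b) | spin-orbit scattering that conserves $\sigma_3$ | $\{g_0,g_3,\bar g_0,\bar g_3\}$ | $g_1$ | $N^2$ |
| (c) | additional spin-flip spin-orbit scattering | $\{g_0,\bar g_0\}$ | $g_3$ | $N(2N-1)$ |
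| (d) | time-reversal breaking, strong spin-orbit scattering | $\{g_0\}$ | $\bar g_0$ | $4N^2$ |

In succession, (b), (c) and (d) lead from the orthogonal through the symplectic to the unitary ensemble.

We first show that $r$ becomes unitary. Let $\mathcal U$ be the compact manifold of unitary matrices in $\mathcal V$. It is connected, because a logarithm of $u\in\mathcal U$ can be chosen as a polynomial in $u$. Every $r\in\mathcal V$ has a polar factor $u\in\mathcal U$. For invertible $r$ this is $r(r^\dagger r)^{-1/2}$, and the general case follows by compactness.

The quadratic form $e\mapsto{\rm tr}(ye^\dagger y'e)$ on $\mathcal V$ is nonnegative. The drift of $T$ is minus its trace weighted by the noise covariance, which is positive definite. At $e=u$ the form equals ${\rm tr}\,y^2\ge T^2/2N$. Hence $d\langle T\rangle/ds\le-{\rm const}\,\langle T\rangle^2$, and $\langle T\rangle\to0$.

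Next, close the far end with a mirror of uniformly random phase $\alpha$. With primes denoting incidence from that end, the reflection matrix becomes
$$r^c=r+e^{i\alpha}t'(1-e^{i\alpha}r')^{-1}t.$$
It solves (2.2) on $\mathcal U$, and its average over $\alpha$ is $r$. Therefore $\langle{\rm tr}(r^c-r)^\dagger(r^c-r)\rangle=\langle T\rangle\to0$, and it suffices to find the limiting law of $r^c$.

Give $\mathcal V$ the scalar product $(X,Y)={\rm Re\,tr}\,X^\dagger Y$. The orthogonal projection on the tangent space of $\mathcal U$ at $r$ is $\Pi X=\frac12(X-rX^\dagger r)$. Equation (2.2) is driven by the vector fields $X_b=b-rb^\dagger r=2\Pi b$, with $b\in\mathcal V$. They span the tangent space, so the diffusion is elliptic and converges to a unique stationary density $\mathcal P$. We refer this density to the Riemannian volume of $\mathcal U$, which is the measure of the circular ensemble.

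As in earlier treatments of matrix Riccati equations [17], we look for a solution with zero probability current. For this we need ${\rm div}\,X_b$. An orthonormal real basis of the tangent space is an orthonormal complex basis of $\mathcal V$. Thus ${\rm div}\,X_b=-{\rm Re\,Tr}_{\mathcal V}\mathcal L$, where $\mathcal LY=Yb^\dagger r+rb^\dagger Y$.

On the full matrix space, the maps $Y\to MYM'$ and $Y\to MY^TM'$ have traces ${\rm tr}M\,{\rm tr}M'$ and ${\rm tr}\,MM'^T$. It follows that ${\rm Tr}(g\mathcal L)=({\rm Tr}\,g)\,{\rm tr}(b^\dagger r)/N$ for each $g\in\mathcal G$. Averaging over $g\in H$ projects on $\mathcal V$ and gives

$${\rm div}\,X_b=-2\eta\,(b,r),\qquad\eta=d/2N.\tag{4.2}$$

The current is proportional to $\sum_iX_{b_i}{\rm div}(\mathcal PX_{b_i})$, where $\sum_ib_i(b_i,\cdot)=1+\kappa\gamma$. It vanishes if

$$\Pi\,(1+\kappa\gamma)(\nabla\ln\mathcal P-\eta r)=0.\tag{4.3}$$

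To solve (4.3), introduce the unitary matrix $w=\gamma(r)r^\dagger$ and the matrix $M=[(r-q\gamma(r))^\dagger]^{-1}$. Then

$$M=(1-qw^\dagger)^{-1}r,\qquad\gamma(M)=w(1-qw)^{-1}r.\tag{4.4}$$

The matrix $G=(1-q\gamma)M$ has three properties.

1. Direct variation gives $\nabla\ln|\det(r-q\gamma(r))|=\Pi G$.
2. By (4.4) the Hermitian part of $Gr^\dagger$ is the unit matrix, so $G=\Pi G+r$.
3. The relation between $\kappa$ and $q$ gives $(1+\kappa\gamma)(1-q\gamma)=\frac{1-q^2}{1+q^2}(1+q\gamma)$. By (4.4), $(1+q\gamma)M=(1-q^2)|1-qw|^{-2}r$, which is a Hermitian matrix times $r$. Hence $\Pi(1+\kappa\gamma)G=0$.

By the first two properties, the density

$$\boxed{\ \mathcal P(r)\propto\big|\det\big(r-q\,\gamma(r)\big)\big|^{-d/2N}\ }\tag{4.5}$$

has $\nabla\ln\mathcal P-\eta r=-\eta G$. By the third it solves (4.3). Equation (4.5) is thus the exact limiting distribution of $r$, for every $N$ and every crossover (4.1). It determines the joint distribution of all the $R_{ab}$. In case (c), for example, it is the circular symplectic ensemble weighted by $|\det(r-q\sigma_3r\sigma_3)|^{-(N-1/2)}$.

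To compute averages, consider the flow $dr/dq=\Pi\gamma(r)/(1-q^2)$ on $\mathcal U$. Since $\Pi\gamma(r)=\frac12(w-w^\dagger)r$ and $\gamma(\Pi\gamma(r))=\frac12(1-w^2)r$, we have

$$\frac{dw}{dq}=\frac{1-w^2}{1-q^2},\qquad w=\frac{w_0+q}{1+qw_0}.\tag{4.6}$$

Along the flow, using (4.2) for the divergence,

$$\frac d{dq}\ln|\det(1-qw)|^{-\eta}=\eta\,\frac{{\rm Re\,tr}\,w+2Nq}{1-q^2},\qquad{\rm div}\,\Pi\gamma(r)=-\eta\,{\rm Re\,tr}\,w+{\rm Tr}_{\mathcal V}\gamma.\tag{4.7}$$

The $r$-dependent terms cancel in Liouville's equation, so the flow carries the circular ensemble into (4.5). In every crossover (4.1), $w$ is therefore distributed as the Möbius image (4.6) of its circular-ensemble value $w_0$.

In cases (a), (b) and (d) the averages can be completed in elementary form. Write, respectively, $r=\sigma_0\otimes z$, $r={\rm diag}(z,z^T)$ and $r=\sigma_2z$. Then $z$ is an $n\times n$ unitary matrix with density

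$$\mathcal P(z)\propto|\det(z-qz^T)|^{-n}.\tag{4.8}$$

Here $n=N$ in (a) and (b). In (d), $n=2N$ and $q$ is replaced by $-q$. The coefficient $R_{ab}$ equals $2|z_{ab}|^2$ in (a), $|z_{ab}|^2+|z_{ba}|^2$ in (b), and the sum of $|z_{ij}|^2$ over a spin block in (d). From now on $w=z^Tz^\dagger$.

We need the spectrum of $w_0$ for Haar-distributed $z$. This is a case of the twisted Weyl integration formula [18], which we derive briefly. By Wigner's normal form [19], $z=u^TOu$, where $O$ is a direct sum of plane rotations by angles $\theta_j/2$, with an extra entry 1 if $n$ is odd. The eigenvalues of $w_0$ are $e^{\pm i\theta_j}$, $0\le\theta_j\le\pi$, together with 1 if $n$ is odd.

The Jacobian of this decomposition is the modulus of the product of the nonzero eigenvalues of $1-{\rm Ad}\,O$ on real antisymmetric matrices and of $1+{\rm Ad}\,O$ on real symmetric ones. The eigenvalues $e^{i(\pm\theta_j\pm\theta_l)/2}$ of ${\rm Ad}\,O$, with $j<l$, occur in both spaces, as do $e^{\pm i\theta_j/2}$ for odd $n$. The eigenvalues $e^{\pm i\theta_j}$ occur only in the second. The density of the angles is therefore proportional to

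$$\prod_{j<l}(\cos\theta_j-\cos\theta_l)^2\prod_j\begin{cases}\cos^2(\theta_j/2),&n\ \text{even},\\\sin^2\theta_j,&n\ \text{odd}.\end{cases}\tag{4.9}$$

This is a squared Slater determinant. The orbitals are $\cos k\theta$ with half-odd-integer $k$ for even $n$, and $\sin k\theta$ with integer $k$ for odd $n$. Those with $0<k<n/2$ are occupied.

Let $c={\rm tr}\,w$ and $c_2={\rm tr}\,w^2$. By (4.6) each angle contributes
$$f(\theta)=2q+2(1-q^2)\sum_{l\ge1}(-q)^{l-1}\cos l\theta$$
to $c$. For either parity of $n$, the matrix elements of $f$ between normalized orbitals are

$$f_{kk}=2q+(1-q^2)q^{2k-1},\qquad f_{kk'}=(1-q^2)(-q)^{k'-k-1}(1-q^{2k})\quad(k'>k).\tag{4.10}$$

The mean of $c$ is $\sum_{k<n/2}f_{kk}$, plus 1 for odd $n$. Its variance is $\sum_{k<n/2<k'}f_{kk'}^2$. Summing the geometric series gives

$$\langle c\rangle=nq+1-q^n,\tag{4.11}$$

$${\rm Var}\,c=1-q^{2n}-n(1-q^2)q^{n-1}.\tag{4.12}$$

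The trace of (4.6) gives $\langle c_2\rangle=n-(1-q^2)\,d\langle c\rangle/dq$, that is,

$$\langle c_2\rangle=nq^2+n(1-q^2)q^{n-1}.\tag{4.13}$$

There are two independent checks. First, $\langle c\rangle/n\to q$ for large $n$, which is the limit $\kappa/(1+\nu)$ of $\rho$ in (3.7). Second, applying Itô's formula directly to $c$ gives the stationarity condition $\kappa\langle c^2-2c+n^2\rangle=2n\langle c-1\rangle$. Equations (4.11) and (4.12) satisfy it identically.

These three averages determine $D_{ab,a'b'}$ for all indices. Formula (3.1) applies to $|z_{ij}|^2$, with $n$ in place of $N$ and no spin trace. Unitarity reduces the contractions to:

| $\pi$ | $W_\pi$ |
|---|---|
| $e,\ (13)(24)$ | $n^2$ |
| $(12),\ (34),\ (1324),\ (1423)$ | $nc$ |
| $(12)(34),\ (14)(23)$ | $c^2$ |
| $(13),\ (24),\ (14),\ (23),\ (1243),\ (1342)$ | $n$ |
| the eight 3-cycles | $c$ |
| $(1234),\ (1432)$ | $c_2$ |

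For $n\ge4$, the values of ${\rm Wg}$ on the cycle types $1^4$, $21^2$, $2^2$, $31$ and $4$ are [15]
$$n^4-8n^2+6,\qquad4n-n^3,\qquad n^2+6,\qquad2n^2-3,\qquad-5n,$$
each divided by $n^2(n^2-1)(n^2-4)(n^2-9)$. The means follow from the corresponding sum over $S_2$:

$$\langle|z_{11}|^2\rangle=\frac{n+\langle c\rangle}{n(n+1)},\qquad\langle|z_{12}|^2\rangle=\frac{n^2-\langle c\rangle}{n(n^2-1)}.\tag{4.14}$$

As examples, the second moment of the backscattered intensity and the mean square difference between reciprocal channels are

$$\langle|z_{11}|^4\rangle=\frac{2\langle(n+c)^2+3n+4c+c_2\rangle}{n(n+1)(n+2)(n+3)},\tag{4.15}$$

$$\big\langle(|z_{12}|^2-|z_{21}|^2)^2\big\rangle=\frac{2\langle n(n^2-c^2)-2(n-c_2)\rangle}{n^2(n^2-1)(n+2)}.\tag{4.16}$$

At fixed $q$, the terms of order $q^n$ in (4.11)-(4.13) vanish to all orders in $1/n$. They matter when the decay length of the mode $\gamma$, which is $1/\nu$ mean free paths, is comparable to the localization length. Let $n\to\infty$ at fixed $\zeta=n(1-q)\simeq n\nu$, with $q$ as in (4.1). Equations (4.11) and (4.14) give

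$$\frac{n^2}2\Big[\langle R_{aa}\rangle-\langle R_{aa}\rangle_{\zeta=0}\Big]\longrightarrow\begin{cases}-(\zeta-1+e^{-\zeta})&\text{in (a) and (b)},\\\ \ \ \zeta+1-e^{-\zeta}&\text{in (d)}.\end{cases}\tag{4.17}$$

Similarly ${\rm Var}\,c\to1-e^{-2\zeta}\mp2\zeta e^{-\zeta}$, with the lower sign in (d).

Since $1-\kappa$ is quadratic in the amplitude of the symmetry-breaking perturbation, $\zeta$ is proportional to its modulus. The linear behavior at large $\zeta$ is the usual cusp of coherent backscattering. Near the orthogonal ensemble, localization rounds this cusp to $\zeta^2/2$. Near the symplectic ensemble, the cusp caused by time-reversal breaking survives and its slope doubles.

## V. Summary and Conclusions

We have extended the theory of intensity correlations in a disordered wire from the three pure ensembles to partially broken symmetries. For many channels and any fixed length, the transmission, reflection and mixed correlation functions are sums over eight modes. They hold for arbitrary spin-orbit and magnetic scattering and contain the metallic results of Ref. 5 as limits. The factor 4 is reached at a different rate by each term of the transmission correlation function. It is absent from the reflected speckle unless spin relaxes on the scale of the mean free path.

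For long wires we have found the exact distribution of the reflection matrix, at any channel number, when one symmetry is broken at a time. It is a circular ensemble weighted by a power of one determinant. In three crossovers the reflection correlation function is an explicit polynomial in $q$, and localization changes the backscattering line shape in opposite ways near the orthogonal and symplectic ensembles.

The exact solution does not cover the simultaneous partial breaking of several symmetries, as by isotropic spin-orbit scattering of finite strength. There our results require $N\to\infty$ at fixed $s$. Transmission correlations in a crossover, at lengths comparable to the localization length, are also not obtained here.
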